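\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbf F}
\newcommand{\Ft}{\widetilde{\mathbf F}}
\newcommand{\vv}{\mathbf v}
\newcommand{\K}{\mathcal K}
\newcommand{\hau}{\mathcal H}
\newcommand{\de}{\partial}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\genus}{genus}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{The Anisotropic Meeks--Simon--Yau Theorem by Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Rosa, Halavati and Wang showed that, for an even elliptic surface energy on a closed $3$-manifold, limits of minimizing sequences in an isotopy class are smooth, embedded and stable, and obey the genus bound of Meeks--Simon--Yau. We give a short proof. By applying White's existence theorem for minimizing disks to perturbations of the integrand, we show that the limit is locally an average of smooth surfaces. Unique continuation then forces it to be one embedded surface, and the genus bound follows by counting intersections with a single transverse segment. The argument needs no rectifiability theorem, no $\varepsilon$-regularity theorem and no gluing of replacements. It also gives regularity up to a strictly convex boundary.
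\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Minimizing area in an isotopy class is a basic way to produce minimal surfaces of controlled topology. Meeks--Simon--Yau \cite{MSY}, building on the work of Almgren--Simon \cite{AS} on embedded disks, proved that the limit of any minimizing sequence is a smooth surface with multiplicities, and that genus can only be lost in the limit. Their regularity theory studies tangent cones and so depends on the monotonicity formula.

For an anisotropic energy
\[
\F(\Sigma)=\int_\Sigma F(x,T_x\Sigma)\,d\hau^2
\]
this tool is unavailable \cite{Al74}. White \cite{W} nevertheless proved that a smooth curve on a strictly convex boundary spans a smooth embedded disk of least energy. His theorem produces one minimizer for one fixed curve, and does not describe the limit of an arbitrary minimizing sequence. That step was taken by De Rosa--Halavati--Wang \cite{DHW}, who made it the foundation of an anisotropic Simon--Smith min--max theory.

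\begin{thm*}[Theorem \ref{thm:main}; {\cite[Theorem 2.2]{DHW}}]
In a closed $3$-manifold with an even elliptic integrand, any varifold limit of an $\F$-minimizing sequence in an isotopy class is a smooth, embedded, stable $\F$-minimal surface with integer multiplicities. Its genus, counted with multiplicity, is at most that of the sequence.
\end{thm*}

The proof in \cite{DHW} begins with integrality of the limit, for which it invokes the anisotropic rectifiability theorem and Allard's regularity theorem. It then builds replacements in annuli, by inserting White's disks in the cells of a Whitney covering and gluing them in the manner of Hass--Scott \cite{HS}. Pitts' regularity scheme gives smoothness, and the $\gamma$-reduction of \cite{MSY} carries the result from disks to isotopy classes.

Our purpose is to get from White's theorem to the same conclusion directly. The point is that his theorem holds for \emph{all} integrands near $F$. Suppose that the disks $D_k$ minimize $\F$ up to an error $t_k^2\to0$. Given a smooth function $\varphi$ of position and tangent plane, let $M_k$ be White's disks for $F+t_k\varphi$ with the same boundaries. Comparing each with the other gives
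\[
\int_{M_k}\varphi\le\int_{D_k}\varphi+t_k .
\]
The $M_k$ have uniformly bounded curvature in the interior. Hence no linear functional separates the limit of the $D_k$ from a compact family of smooth surfaces, and by the Hahn--Banach theorem that limit is an average of members of the family.

Perturbing a functional in order to detect a measure is a familiar device. It appears in Ma\~n\'e's work on minimizing measures \cite{Ma}, and in the equidistribution theorems of Marques--Neves--Song \cite{MNS} and De Rosa--Halavati \cite{DH}. We do not know of an earlier use of it for this regularity problem.

We also treat surfaces with boundary; Remark \ref{rmk:scope} compares our hypotheses there with those of \cite{DHW}. The min--max applications and the removable singularity theorems of \cite{DHW} are not considered here.

\subsection{Organization and sketch of the proof}
Section \ref{sec:prelim} contains the precise statements and the results we quote. The proof, in Section \ref{sec:proof}, has four parts.
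\begin{enumerate}
\item Among all minimizing sequences with a given limit we choose a topologically extremal one. In a small ball its members are covered by disks. This is a soft substitute for $\gamma$-reduction and \cite[Theorem 2]{MSY}. The preliminary lemmas adapt arguments of \cite{AS,MSY}.
\item We prove the properties of White's disks that we need. These are of a known kind: see \cite{AS} and \cite[Lemma 3.3]{DHW} for pushing a disk into a convex set, \cite{MY,HS} for exchanging disks, and \cite{Al83,W,DDH,DD} for curvature estimates.
\item The averaging argument and a density bound show that every limit is locally a finite sum of smooth sheets, which might still cross. Such sums have unique continuation. Therefore inserting White's disks in a ball does not change the limit, and the limit is embedded.
\item We put the sequence in normal position, in the sense of Kneser and Haken \cite{Ha}, in a tubular neighborhood of the limit. This gives the genus bound.
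\end{enumerate}

\section{Preliminaries and main results}\label{sec:prelim}

\subsection{Setup}
Let $N$ be a compact connected Riemannian $3$-manifold with smooth, possibly empty, boundary. Let $F:G_2(N)\to(0,\infty)$ be a $C^3$ function on the bundle of unoriented planes, and put $G(x,\nu)=|\nu|F(x,\nu^\perp)$. We assume ellipticity: $\Psi=D^2_{\nu\nu}G(x,\nu)$ is positive definite on $\nu^\perp$. As in \cite{DHW}, a smooth $\F$-minimal surface means one of class $C^2$; more regular data give more by bootstrapping. A change of metric can be absorbed into $F$, so we take the metric smooth, and Euclidean in any given chart. We extend $N$ and $F$ slightly past $\de N$.

In a chart, the anisotropic mean curvature of the level sets of a function $f$ with $\nabla f\ne0$ is
\begin{equation}\label{eq:H}
H(f)=\dv\big(D_\nu G(p,\nabla f)\big)=D^2_{\nu\nu}G(p,\nabla f):D^2f+\tr D^2_{p\nu}G(p,\nabla f).
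\end{equation}
The boundary of $\{f\le0\}$ is \emph{strictly $\F$-convex} where $H(f)>0$. Comparing curvatures at a touching point gives the \emph{maximum principle}: where $H(f)>0$, the function $f$ has no interior local maximum on an $\F$-minimal surface.

Besides textbook measure theory and Schauder estimates, we use the following results.
\begin{itemize}
\item[(W)] \cite[Theorem 3.4]{W}. Let $U\subset\R^3$ be a smooth compact convex body whose boundary is strictly convex for a smooth even elliptic integrand on $U$. Every smooth simple closed curve in $\de U$ bounds a smooth properly embedded disk that has least energy among the embedded disks in $U$ with that boundary.
\item[(HW)] \cite{HW}, applied to the difference of two graphs. Near a common interior point, two $\F$-minimal surfaces either coincide, or meet in finitely many, and at least two, arcs issuing from the point, along which they cross transversally away from the point. In particular, two distinct connected $\F$-minimal surfaces properly embedded in an open set meet in an $\hau^2$-null set.
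\item[(A)] Consequences of Alexander's theorem. Every sphere in a handlebody bounds a ball. Two systems of disjoint properly embedded disks in a ball with the same boundary are isotopic relative to the boundary of the ball.
\item[(J)] The variation formulas; see \cite{CvM}. If $G$ is independent of the point, an oriented $\F$-minimal surface in $\R^3$ with normal $\nu$ and shape operator $A$ satisfies $\tr(\Psi A)=0$. Its second variation along $u\nu$ is $-\int u\,\mathcal Ju$, where $\mathcal Ju=\dv(\Psi\nabla u)+\tr(\Psi A^2)u$. By translation invariance, $\mathcal J(a\cdot\nu)=0$ for all $a\in\R^3$.
\end{itemize}

\subsection{Notation}
\begin{itemize}
\item A \emph{surface in $N$} is compact, smooth and embedded, and meets $\de N$ transversally and exactly in its boundary. It need not be connected or orientable. Corners created by cutting and pasting are tacitly rounded, which changes the energy and the varifold as little as we like.
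\item $\vv(\Sigma)$ is the varifold of $\Sigma$. For a varifold $V$ we write $V(\varphi)=\int\varphi\,dV$, $\F(V)=V(F)$, and $\spt V$ for the support of its weight $\|V\|$.
\item The genus is summed over components. For a non-orientable component it is the number of cross-caps.
\item $I(\Sigma)$ is the infimum of $\F$ over the images of $\Sigma$ under isotopies of $N$ that fix $\de N$, and $E(\Sigma)=\F(\Sigma)-I(\Sigma)\ge0$.
\item A sequence of surfaces $\Sigma_k$ is \emph{admissible} if $E(\Sigma_k)\to0$ and the energies, genera and numbers of boundary curves are bounded. The isotopy class may depend on $k$.
\item An embedded $\F$-minimal surface is \emph{stable} if its second variation is nonnegative along every vector field compactly supported in $\inte N$.
\end{itemize}

\subsection{Main results}

\begin{thm}\label{thm:main}
Let $N$ be closed, let $I(\Sigma_0)>0$, and let $\Sigma_k$ be surfaces isotopic to $\Sigma_0$ with $\F(\Sigma_k)\to I(\Sigma_0)$. Along a subsequence,
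\[
\vv(\Sigma_k)\to\sum_{i=1}^L n_i\,\vv(\Sigma^{(i)}),
\]
where $L$ and the $n_i$ are positive integers and the $\Sigma^{(i)}$ are disjoint, closed, connected, smooth, embedded, stable $\F$-minimal surfaces. If $g_i=\genus(\Sigma^{(i)})$, then for large $k$
\begin{equation}\label{eq:genus}
\sum_{\Sigma^{(i)}\ \mathrm{one\text{-}sided}}\tfrac12n_i(g_i-1)+\sum_{\Sigma^{(i)}\ \mathrm{two\text{-}sided}}n_ig_i\le\genus(\Sigma_k).
\end{equation}
If the $\Sigma_k$ are two-sided, then each one-sided $\Sigma^{(i)}$ has even multiplicity and its two-sided double cover is stable.
\end{thm}

We prove it together with the following statement, which allows a boundary.

\begin{thm}\label{thm:general}
Let $\Sigma_k$ be admissible, with $\vv(\Sigma_k)\to V$. Let $S\subset\de N$ be relatively open, possibly empty, and strictly $\F$-convex. Assume that in $S$ the curves $\de\Sigma_k$ converge smoothly, with multiplicity one, to a properly embedded curve $\Gamma$.
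\begin{enumerate}
\item In $\inte N$, the varifold $V$ is a smooth, properly embedded, stable $\F$-minimal surface with locally constant integer multiplicity.
\item $V$ vanishes near $S\setminus\Gamma$. Near $\Gamma$ it is a multiplicity-one surface, smooth up to its boundary $\Gamma$ and transverse to $\de N$.
\item If $S=\de N$, the components of $V$ satisfy \eqref{eq:genus} for large $k$. Those of multiplicity one may be counted with their full genus.
\end{enumerate}
\end{thm}

\begin{corollary}\label{cor:disks}
Let $N$ be a ball, and let $M_k$ be disks in $N$ that minimize $\F$, up to errors tending to zero, among the disks in $N$ with the same boundary. Then Theorem \ref{thm:general} applies to every limit of the $M_k$. If $\de N$ is strictly $\F$-convex and $\de M_k$ converges smoothly to a simple closed curve, every limit is a smooth $\F$-minimizing disk.
\end{corollary}

\begin{rmk}\label{rmk:scope}
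Theorem \ref{thm:main} is \cite[Theorem 2.2]{DHW} in full. The other two statements correspond to \cite[Theorems 2.3 and 2.1]{DHW}, with somewhat different hypotheses. Our domain need not lie in a small ball. On the other hand it has smooth boundary, the surfaces stay inside it, and we require strict convexity for boundary regularity. Weak convexity is not enough for Theorem \ref{thm:general}(2), even for area: disjoint disks spanning two nested circles in a flat face of a convex body collapse onto two overlapping flat disks.
\end{rmk}

\section{Anisotropic Meeks--Simon--Yau}\label{sec:proof}

Diffeomorphisms of $N$ tending to the identity in $C^1$ preserve admissibility and the varifold limit. We may therefore assume that $\de\Sigma_k=\Gamma$ near any given point of $S$, and everywhere if $S=\de N$.

\subsection{Preliminary lemmas}
Let $K\subset N$ be a piecewise smooth closed ball with $\de K$ transverse to $\Sigma$. Then $\Sigma\cap\de K$ consists of disjoint circles, which may run along $\de\Sigma$. A \emph{disk replacement} of $\Sigma$ in $K$ is a surface $(\Sigma\setminus K)\cup P$, where $P$ is a system of disjoint disks in $K$ with $\de P=\Sigma\cap\de K$. Compression along a disk is a special case.

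\begin{lemma}\label{lem:replace}
A disk replacement does not decrease $I$, does not increase the genus, and preserves two-sidedness. In particular,
\begin{equation}\label{eq:compare}
\F(\Sigma\cap K)\le\F(P)+E(\Sigma).
\end{equation}
\end{lemma}

\begin{proof}
Take a sphere just inside $\de K$ and compress $\Sigma$ along its circles of intersection with this sphere, innermost first. Then delete the closed components inside the sphere. By (A), the result is isotopic to the given replacement.

Neither operation increases the genus or destroys two-sidedness. Moreover, after any isotopy of the resulting surface, each can be undone at arbitrarily small cost. The deleted components lie in a ball disjoint from the rest and can be shrunk in it. A compression is undone by a tube along an arc, and the tube can be made thin. So neither operation decreases $I$.
\end{proof}

Consider disjoint circles of total length $\ell$ on the boundary of a ball, or of a rounded half-ball, of radius $\rho$. The smaller disks that they bound are nested or disjoint. Pushing these off to either side, we obtain disjoint spanning disks $P$ with
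\begin{equation}\label{eq:caps}
\F(P)\le C\min\{\ell^2,\rho\ell\}.
\end{equation}

\begin{lemma}\label{lem:density}
If $V$ is the limit of an admissible sequence, then $\spt V$ has locally finite $\hau^2$-measure in $\inte N$.
\end{lemma}

\begin{proof}
Let $q\in\spt V\cap\inte N$, and put $m_k(t)=\F(\Sigma_k\cap B_t(q))-E(\Sigma_k)$ for coordinate balls $B_t(q)\subset\inte N$. By \eqref{eq:compare}, \eqref{eq:caps} and the coarea formula, $m_k\le C(m_k')^2$ almost everywhere. For fixed $t_0>0$ we have $m_k(t_0)>0$ when $k$ is large, and hence $\sqrt{m_k(t)}\ge c(t-t_0)$ for $t>t_0$. Thus $\|V\|(\overline B_t(q))\ge ct^2$, and a covering argument finishes the proof.
\end{proof}

\begin{lemma}\label{lem:spheres}
There is $\delta>0$ with the following property. Call a component of a surface $\Sigma$ \emph{trivial} if it is a sphere of energy less than $\delta$. Then deleting trivial components does not decrease $I$. In particular, their total energy is at most $E(\Sigma)$.
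\end{lemma}

\begin{proof}
We first show that a sphere $T$ of small energy bounds a ball; compare \cite[Lemma 1]{MSY}. Let $\Theta$ be the $1$-skeleton of a smooth triangulation of $N$. If $\de N\neq\emptyset$, triangulate the double instead, with a vertex outside $N$. The complement of $\Theta$ is an open handlebody.

Take diffeomorphisms $\Phi_a$ near the identity, with $a$ in a Euclidean ball, such that $a\mapsto\Phi_a(q)$ is a submersion for every $q$. By the coarea formula, the mean number of points in $T\cap\Phi_a(\Theta)$ is at most $C\F(T)$. So for small $\delta$ the sphere $T$ misses some $\Phi_a(\Theta)$, and by (A) it bounds a ball $K$ disjoint from $\Phi_a(\Theta)$. In the doubled case $K$ omits a point of the connected other half, so $K\subset\inte N$.

Deleting all of $\Sigma\cap K$ is a disk replacement in a slightly larger ball. Hence $I(\Sigma\setminus T)\ge I(\Sigma\setminus K)\ge I(\Sigma)$.
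\end{proof}

\subsection{Reduction to disks}

\begin{proposition}\label{prop:disks}
Let $V$ be the limit of an admissible sequence. There are $\eta>0$ and an admissible sequence $\Sigma_k$ with limit $V$, whose boundaries form a subsequence of the original ones, such that the following holds for large $k$. Suppose that $\Sigma_k$ has a disk replacement in a ball $K$ with
\begin{equation}\label{eq:cheap}
\F(\Sigma_k\cap K)+\F(P)<\eta .
\end{equation}
Then there is a union $D\subset\Sigma_k$ of disjoint disks which contains $\Sigma_k\cap K$, has $\de D\subset\de K$, and lies in $K$ near $\de D$. Moreover,
\begin{equation}\label{eq:competitor}
I\big((\Sigma_k\setminus D)\cup M\big)\ge I(\Sigma_k)
\end{equation}
for every system $M$ of disjoint disks in $K$ with $\de M=\de D$.
\end{proposition}

\begin{proof}
Let $\widehat\Sigma$ be the abstract closed surface obtained by capping the boundary curves of $\Sigma$. Put $\beta(\Sigma)=\dim H_1(\widehat\Sigma;\mathbb Z_2)$, and let $\kappa(\Sigma)$ be the number of nontrivial components of $\Sigma$. Note that $\kappa$ is at most $\beta+\F/\delta$ plus the number of boundary curves.

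Consider all admissible sequences with limit $V$ and boundaries as in the statement, along which $\beta$ and $\kappa$ are constant. Choose one with $\beta$ least and, subject to this, with $\kappa$ greatest. By Lemma \ref{lem:spheres} we may delete its trivial components.

Let $\Sigma'$ be a disk replacement of $\Sigma_k$ in $K$. The circles $\Sigma_k\cap\de K$ cut $\widehat\Sigma_k$ into \emph{inner} pieces, which lie in $K$, and \emph{outer} pieces. The capped outer pieces are the components of $\widehat{\Sigma'}$. Form the graph with a vertex for each piece and an edge for each circle, and let $b$ be its first Betti number. Counting Euler characteristics gives
\begin{equation}\label{eq:euler}
\beta(\Sigma_k)=\beta(\Sigma')+\sum\beta(\text{inner pieces})+2b .
\end{equation}

There is $\eta\in(0,\delta/3)$ such that, for large $k$, condition \eqref{eq:cheap} implies
\[
\beta(\Sigma')=\beta(\Sigma_k),\qquad\kappa(\Sigma')\le\kappa(\Sigma_k).
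\]
Indeed, $E(\Sigma')\le E(\Sigma_k)+\eta$ by Lemma \ref{lem:replace}. So counterexamples with $k\to\infty$ and $\eta\to0$ would form an admissible sequence with limit $V$, contradicting our choice. By \eqref{eq:euler}, the graph is then a forest and the inner pieces are planar.

Each component of $\Sigma_k$ gives rise to at least one nontrivial component of $\Sigma'$. This is clear if it has boundary or positive genus. Otherwise it has energy at least $\delta$, so its outer pieces have total energy greater than $\delta-\eta>E(\Sigma')$, and Lemma \ref{lem:spheres} applies. Since $\kappa(\Sigma')\le\kappa(\Sigma_k)$, it gives rise to exactly one. Call the corresponding outer piece the \emph{root}.

All pieces other than the roots are planar and contain no boundary caps. As the graph is a forest, they make up a union $D\subset\Sigma_k$ of disjoint disks, each beginning with an inner piece. Deleting the trivial components of $\Sigma'$ leaves $\Sigma_k\setminus D$ together with disjoint disks in $K$ that span $\de D$. By (A) this surface is isotopic to $(\Sigma_k\setminus D)\cup M$. Now \eqref{eq:competitor} follows from Lemmas \ref{lem:replace} and \ref{lem:spheres}.
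\end{proof}

\subsection{Minimizing disks in small cells}
Fix $x\in\inte N\cup S$ and coordinates $p=(s,y,z)$ on a ball $B_{3r_0}$ centered at $x=0$. If $x$ is an interior point, take the ball inside $\inte N$. If $x\in S$, arrange that $N=\{z\ge0\}$ and that, in this ball, $\Gamma$ is the $s$-axis when $x\in\Gamma$ and is empty otherwise.

A \emph{cell} of radius $\rho\ll r_0$ is the smooth convex body $U=\{f\le0\}\subset N$ defined as follows. For interior $x$, let $f=|p|-\rho$. For $x\in S$, let $f=\operatorname{m}(|p|-\rho,-z)$, where $\operatorname{m}$ is the convolution of the function $\max$ with an even mollifier at a scale much smaller than $\rho$.

If $r_0$ is small, then for all integrands in a $C^3$-neighborhood $\mathcal U$ of $F$,
\begin{equation}\label{eq:convex}
H(|p|)>0\ \text{ on }B_{3r_0}\setminus\{0\},\qquad H(f)>0\ \text{ on }B_{3r_0}\cap\{f\ge0\}.
\end{equation}
To see this, note that on $\{f\geq0\}$ we have $\nabla f=\theta p/|p|-(1-\theta)e_z$ with $\theta\in[0,1]$, $\frac12\le|\nabla f|\le1$, and $D^2f\ge\theta D^2|p|$. So the first term on the right of \eqref{eq:H} is at least $c\theta/|p|$. The second term is bounded. It is also positive for small $\theta$, since at $\theta=0$ it equals $H(-z)>0$. The function $|p|$ is the case $\theta=1$.

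By a \emph{least disk} we mean a disk given by (W) in a cell $U$, for a smooth integrand $\widetilde F\in\mathcal U$.

\begin{lemma}\label{lem:least}
Let $M$ be a least disk for $\widetilde F$ in $U$.
\begin{enumerate}
\item $\Ft(M)\le\Ft(D)$ for every embedded disk $D\subset N$ with $\de D=\de M$ that is transverse to $\de U$ and lies in $U$ near $\de D$.
\item Least disks for $\widetilde F$ in $U$ with disjoint boundaries are disjoint.
\item Intrinsic balls of radius $t$ in $M$ have area at most $Ct^2$, where $C=C(\mathcal U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume $\Ft(D)\le\Ft(\de U)\le C\rho^2$. We first reduce to the case $D\subset B_{r_0}$. Put $m(t)=\Ft(D\setminus B_t)$. For almost every $t\in(r_0/2,r_0)$, take the component of $D\cap \overline B_t$ containing $\de D$ and cap it off just outside $B_t$. By \eqref{eq:caps} the resulting disk has energy at most $\Ft(D)-m(t)+Cm'(t)^2$. If this always exceeded $\Ft(D)$, then $0<m\le C(m')^2$ almost everywhere, and so $m(r_0/2)\ge cr_0^2$. This is impossible for $\rho\ll r_0$.

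Let $X=D_\nu\widetilde G(p,\nabla f)$, which is transverse to the level sets of $f$. Let $\Pi:\{0\le f\le2r_0\}\to\de U$ be the projection along its flow lines, and let $\omega=\iota_X(ds\wedge dy\wedge dz)$. By convexity and evenness of $\widetilde G$, we have $|\omega|\le\widetilde F$ on every plane, with equality on the tangent planes of $\de U$. Since $\iota_X\omega=0$ and $\mathcal L_X\omega=H(f)\omega$, \eqref{eq:convex} gives $\Pi^*\omega=w\omega$ with $0<w\le1$. Hence $\Pi$ does not increase energy, counted with multiplicity. It collapses the annulus $Y=\Pi^{-1}(\de D)$ to a curve.

Make $\inte D$ transverse to $Y$. Compress $D$ along the intersection circles that bound disks in $Y$, innermost first, and discard the spheres. The remaining circles are parallel to $\de D$ in $Y$. Take the one nearest the outer boundary of $Y$, or $\de D$ itself if there is none. Join the subdisk that it bounds to the part of $Y$ beyond it. This gives an embedded disk $D'\subset\{f\le2r_0\}$ spanning the outer boundary of $Y$. It consists of parts of $D$, each used once, and of pieces as $C^1$-close to $Y$ as we like.

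Finally, squeeze $\{f\le2r_0\}$ onto $U$ by diffeomorphisms that move points along the flow lines, and that tend to the identity on $U$ and to $\Pi$ outside it. The images of $D'$ are embedded disks in $U$ spanning $\de D$. In the limit their energy exceeds $\Ft(D)$ by as little as we like.

(2) Suppose that $M_1\cap M_2\ne\emptyset$. By (HW), the intersection is a finite graph without free ends, contained in the interiors of both disks. Among all subdisks of $M_1$ or $M_2$ bounded by simple closed curves of this graph, take one of least energy, say $\Delta\subset M_1$. Its interior misses $M_2$, since otherwise it would contain a smaller such disk. Substitute $\Delta$ for the subdisk of $M_2$ bounded by $\de\Delta$. The result is an embedded disk of energy at most $\Ft(M_2)$ with a crease. By ellipticity, rounding the crease lowers the energy strictly, a contradiction.

(3) We claim that if $P\subset\inte U$ is an embedded disk transverse to $M$, and $\de P$ bounds a subdisk $\Delta\subset M$, then $\Ft(\Delta)\le\Ft(P)$. Take a counterexample with the fewest circles in $M\cap\inte P$. There is at least one, since otherwise $(M\setminus\Delta)\cup P$ contradicts the minimality of $M$.

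Each such circle $\gamma$ bounds subdisks $\Delta_\gamma\subset M$ and $P_\gamma\subset P$. As $P_\gamma$ is not a counterexample,
\[
\Ft(\Delta_\gamma)\le\Ft(P_\gamma)<\Ft(\Delta),
\]
and so $\Delta_\gamma$ does not contain $\de P$. If $\Delta_\gamma$ is innermost, its interior therefore misses $P$. Substituting it for $P_\gamma$ and pushing it off $M$ gives a counterexample with fewer circles. This proves the claim.

Now any compact connected subset of $\inte M\cap B_t(q)$ lies in a smooth convex body $Q\subset\inte U\cap B_t(q)$ with $\de Q$ transverse to $M$. It then lies in a subdisk of $M$ bounded by a circle of $M\cap\de Q$. By the claim, its energy is at most $\Ft(\de Q)\le Ct^2$. Exhausting an intrinsic ball by such subsets gives (3).
\end{proof}

Fix $r\ll r_0$. From now on cells have radius in $(r,2r)$ and contain $B_r\cap N$, and the boundary of a least disk meets $B_r$ in $\Gamma\cap B_r$ or not at all.

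\begin{lemma}\label{lem:curvature}
After shrinking $\mathcal U$, there are $C,\varepsilon>0$ such that every least disk $M$ satisfies $|A|\le C$ in $B_{r/2}$ and, if $x\in S$,
\begin{equation}\label{eq:wedge}
M\cap B_{3r/4}\subset\{z\ge\varepsilon|y|\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $x\in S$, and let $\chi\in C_c^\infty(B_r)$ equal $1$ on $B_{3r/4}$. For small $\varepsilon$ the functions $u_\pm=-z\pm\varepsilon y\chi$ satisfy $H(u_\pm)>0$. They are nonpositive on $\de M$, and hence on $M$. This proves \eqref{eq:wedge}.

Suppose that the curvature bound fails along a sequence of least disks whose integrands tend to $F$. Choose points maximizing $|A|\operatorname{dist}(\cdot,\de B_{3r/4})$ in $B_{3r/4}$, and rescale so that $|A|=1$ at these points. By interior and boundary Schauder estimates, a subsequence converges in $C^2$ on intrinsic balls to a complete, connected, oriented, non-flat immersed surface $M_\infty$. It is minimal and stable for a frozen integrand, and has quadratic area growth by Lemma \ref{lem:least}(3). Its boundary is empty or is one line parallel to $e_s$. In the latter case \eqref{eq:wedge} gives $\nu\cdot e_y\ge c>0$ on that line, for a suitable orientation.

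Let $a\in\R^3$ be any vector with $a\cdot\nu\ge2$ on $\de M_\infty$, and put $h=1-a\cdot\nu$. By (J), $\mathcal Jh=\tr(\Psi A^2)$. Since $h_+$ vanishes near the boundary, we may test stability with $\zeta h_+$ for any compactly supported Lipschitz $\zeta$. Integration by parts gives
\[
\int\zeta^2h_+\tr(\Psi A^2)\le\int h_+^2\,\langle\Psi\nabla\zeta,\nabla\zeta\rangle .
\]
For logarithmic cutoffs the right side tends to zero, so $A=0$ on $\{h>0\}$. If this set were nonempty, a level set of $\nu$ would be open and closed, and $M_\infty$ would be flat. Hence $a\cdot\nu\ge1$ everywhere.

If $\de M_\infty=\emptyset$, the choice $a=0$ is a contradiction. Otherwise take $a=(2/c)e_y+\tau e_s$ with $\tau\in\R$ arbitrary. It follows that $\nu\cdot e_s\equiv0$, so $Ae_s=0$. Together with $\tr(\Psi A)=0$ this gives $A\equiv0$, again a contradiction.
\end{proof}

Given $\Lambda>0$, let $\K$ be the set of all varifolds on $N$ of the form $\lim\vv(M_k)$, where
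\begin{itemize}
\item $M_k$ is a disjoint union of least disks in one cell, for one smooth integrand $F_k$;
\item $F_k\to F$ in $C^3$, \ $\F(M_k)\le\Lambda$, \ and $\de M_k\cap B_r=\Gamma\cap B_r$.
\end{itemize}
A diagonal argument shows that $\K$ is compact.

\begin{corollary}\label{cor:K}
If $x\in\inte N$, every $W\in\K$ is in $B_{r/2}$ a smooth properly embedded $\F$-minimal surface with $|A|\le C$ and locally constant integer multiplicity.

If $x\in S$, there is $r'>0$ such that in $B_{r'}$ every $W\in\K$ vanishes when $x\notin\Gamma$, and equals $\vv(M_W)$ when $x\in\Gamma$. Here $M_W$ is connected, smooth up to its boundary $\Gamma\cap B_{r'}$, and transverse to $\de N$.
\end{corollary}

\begin{proof}
The area and curvature bounds give subsequential $C^2$ convergence in $B_{r/2}$ with finitely many sheets. Limits of disjoint sheets cannot cross, so by (HW) they coincide wherever they touch. This proves the first assertion.

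For the second, choose $\lambda$ large depending on $\varepsilon$, and then $r'$ so small that $M_k$ is almost flat at scale $\lambda r'$ near $x$. An almost flat disk of radius $\lambda r'$ centered in $B_{r'}$ does not fit in the wedge \eqref{eq:wedge}. So every point of $M_k\cap B_{r'}$ is within intrinsic distance $\lambda r'$ of $\Gamma$. Thus $M_k\cap B_{r'}$ is empty if $x\notin\Gamma$, and otherwise is the single almost flat half-disk issuing from $\Gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}(1) and (2): regularity via averaging}

\begin{proposition}\label{prop:average}
Let $V$ and $S$ be as in Theorem \ref{thm:general}, and let $x\in\inte N\cup S$. For $\Lambda=\F(V)+1$ and small $r$ the following hold.
\begin{enumerate}
\item There is a probability measure $\mu$ on $\K$ such that $V=\int_\K W\,d\mu(W)$ in $B_r$.
\item There is a limit $V'$ of an admissible sequence which agrees in $B_r$ with a member of $\K$, satisfies $V'\le V$ outside $\overline B_{2r}$, and has $\F(V')=\F(V)$.
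\end{enumerate}
\end{proposition}

\begin{proof}
Take $\Sigma_k$ and $\eta$ from Proposition \ref{prop:disks}. By the coarea formula there are cells $U_k$, transverse to $\Sigma_k$, with
\[
\hau^1(\Sigma_k\cap\de U_k)\le Cr^{-1}\hau^2(\Sigma_k\cap B_{2r}\setminus B_r)+Cr .
\]
For $x\in S$ we first choose the radius, and then round the corner at a small enough scale. Since $\|V\|$ is finite, $\|V\|(\overline B_{2r}\setminus B_r)\to0$ as $r\to0$. By \eqref{eq:caps} and \eqref{eq:compare}, condition \eqref{eq:cheap} therefore holds in $U_k$ for small $r$ and large $k$. Let $D_k\subset\Sigma_k$ be the resulting union of disks. Along a subsequence $\vv(D_k)\to V_D$, where $V_D=V$ in $B_r$.

Fix a smooth function $\varphi$ on $G_2(N)$. Choose positive numbers $t_k\to0$ with $E(\Sigma_k)\le t_k^2$, and smooth integrands $F_k$ with
\[
\|F_k-F-t_k\varphi\|_{C^3}\le t_k^2 .
\]
Span each circle of $\de D_k$ by a least disk for $F_k$ in $U_k$. These disks are disjoint by Lemma \ref{lem:least}(2); let $M_k$ be their union. Lemma \ref{lem:least}(1) and \eqref{eq:competitor} give, respectively,
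\begin{equation}\label{eq:two}
\F_k(M_k)\le\F_k(D_k),\qquad\F(D_k)\le\F(M_k)+t_k^2 .
\end{equation}
By the first inequality, a subsequence of $\vv(M_k)$ converges to some $W\in\K$. Adding the two inequalities and dividing by $t_k$ gives $\int_{M_k}\varphi\le\int_{D_k}\varphi+Ct_k$. Hence
\[
W(\varphi)\le V_D(\varphi).
\]

Every smooth $\varphi$ admits such a $W$. By the Hahn--Banach theorem, $V_D$ lies in the weak-$*$ closed convex hull of $\K$. Since $\K$ is compact, $V_D$ is the barycenter of a probability measure on $\K$. This proves (1).

For (2), take $\varphi=0$. By \eqref{eq:two}, $\F(M_k)-\F(D_k)\to0$. So by \eqref{eq:competitor} the surfaces $(\Sigma_k\setminus D_k)\cup M_k$ form an admissible sequence. Its limit $V'=V-V_D+W$ has the stated properties, because $W$ is supported in $\overline B_{2r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(1)]
\textbf{Step 1: finitely many sheets.} We show that near any $x\in\inte N$, the limit $V$ of any admissible sequence has the form
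\begin{equation}\label{eq:sum}
\sum_{j=1}^J\theta_j\,\vv(Z_j),
\end{equation}
where $\theta_j\ge0$ are constants and the $Z_j$ are connected $\F$-minimal surfaces properly embedded in a ball about $x$.

In Proposition \ref{prop:average}(1), $\mu$-almost every $W$ satisfies $\spt W\cap B_r\subset\spt V$. Consider the components of $\spt W\cap B_{r/2}$ that meet $B_{r/4}$, for all such $W$. By Corollary \ref{cor:K}, their areas have a positive lower bound. By (HW), distinct ones meet in null sets. They all lie in $\spt V\cap B_{r/2}$, which has finite area by Lemma \ref{lem:density}. So there are only finitely many of them, say $Z_1,\dots,Z_J$. In $B_{r/4}$ almost every $W$ has the form \eqref{eq:sum}, and hence so does the average $V$.

\textbf{Step 2: unique continuation.} Let $V'$ be given by Proposition \ref{prop:average}(2). Step 1 applies to both $V$ and $V'$, at every interior point. By (HW), $V-V'$ is therefore locally a finite linear combination of mutually singular varifolds of $\F$-minimal surfaces. Its negative part is thus again locally of the form \eqref{eq:sum}, and it is supported in $\overline B_{2r}\subset\inte N$.

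If this negative part were nonzero, $|p|$ would attain a maximum on its support, at an interior point of an $\F$-minimal surface. This contradicts \eqref{eq:convex} and the maximum principle. Hence $V\ge V'$. As $\F(V)=\F(V')$ and $F>0$, we conclude that $V=V'$.

So $V$ agrees near $x$ with a member of $\K$. By Corollary \ref{cor:K} it is smooth and embedded, with locally constant integer multiplicity.

\textbf{Step 3: stability.} If $\psi_t$ is the flow of a vector field compactly supported in $\inte N$, then $\F(\psi_t(\Sigma_k))\ge\F(\Sigma_k)-E(\Sigma_k)$. Hence $\F((\psi_t)_\#V)\ge\F(V)$. Cutting the field off near one component of $\spt V\cap\inte N$ shows that this component is stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(2)]
Apply Proposition \ref{prop:average}(1) and Corollary \ref{cor:K} at $x\in S$. If $x\notin\Gamma$, then $V=0$ in $B_{r'}$. If $x\in\Gamma$, then $V=\int\vv(M_W)\,d\mu(W)$ in $B_{r'}$.

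By part (1), $\spt V\cap B_{r'}\cap\inte N$ is an embedded surface. So for almost every $W$, the interior of $M_W$ is one of its countably many components. The multiplicity of $V$ on a component $Z$ is $\mu\{W:\inte M_W=Z\}$. These multiplicities are integers, and they add up to one. Hence $V=\vv(M_W)$ in $B_{r'}$ for a single surface $M_W$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:general}(3) and \ref{thm:main}: the genus bound via normal position}

\begin{proof}[Proof of Theorem \ref{thm:general}(3)]
By parts (1) and (2), $V=\sum_{i=1}^Ln_i\vv(\Sigma^{(i)})$ with disjoint compact connected surfaces $\Sigma^{(i)}$, and $n_i=1$ if $\Sigma^{(i)}$ has boundary. Choose disjoint tubular neighborhoods $N_i$ of these surfaces. They are interval bundles $\pi_i:N_i\to\Sigma^{(i)}$, and we take the fibers over $\de\Sigma^{(i)}$ to lie in $\de N$. We modify $\Sigma_k$ by isotopies and disk replacements.

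\textbf{Step 1: a fiber with few points.} The area of $\Sigma_k$ away from $\spt V$ tends to zero. By the coarea formula we can adjust the thickness of $N_i$, within a fixed range, so that $\Sigma_k$ meets the horizontal boundary of $N_i$ in circles of total length tending to zero. These circles bound small disks in the horizontal boundary, of total area tending to zero. Compress along them, innermost first.

We obtain surfaces $Y_{k,i}\subset N_i$ with $\vv(Y_{k,i})\to n_i\vv(\Sigma^{(i)})$, and a remainder outside $\bigcup N_i$ of energy $o(1)$. By the area formula,
\[
\int_{\Sigma^{(i)}}\#\big(Y_{k,i}\cap\pi_i^{-1}(q)\big)\,d\hau^2(q)\to n_i\,\hau^2(\Sigma^{(i)}).
\]
So for large $k$ there is an interior point $q$ whose fiber meets $Y_{k,i}$ transversally in at most $n_i$ points.

\textbf{Step 2: normal position.} Triangulate $\Sigma^{(i)}$ with $q$ as a vertex. This divides $N_i$ into prisms, with rectangular walls and vertical edges. Put $Y_{k,i}$ in general position, and repeat the following two moves.
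\begin{itemize}
\item If a wall contains circles of $Y_{k,i}$, compress along an innermost one.
\item If there are no such circles, but an arc in a wall has both ends on one vertical edge, push an outermost such arc across that edge.
\end{itemize}
Edges in $\de N$ carry exactly one point, so the second move never involves them. The first move removes a circle and changes no edge. The second removes two points from one edge and changes no other edge. Hence the process stops.

At that stage every arc crosses its wall. So all the vertical edges of $N_i$ carry the same number $d_i$ of points, and the edge over $q$ shows that $d_i\le n_i$. Straighten the arcs in the walls. The boundary of each prism now carries $d_i$ horizontal circles, and a disk replacement fills them with disjoint graphs.

The result is an embedded $d_i$-sheeted cover $Y_i$ of $\Sigma^{(i)}$, transverse to the fibers. Its monodromy preserves or reverses the order of the sheets. If $\Sigma^{(i)}$ is two-sided, $Y_i$ thus consists of $d_i$ copies of it. Otherwise $Y_i$ consists of $\lfloor d_i/2\rfloor$ copies of the two-sided double cover, and one copy of $\Sigma^{(i)}$ if $d_i$ is odd.

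\textbf{Step 3: no sheet is lost.} Shrinking the fibers makes the energy of $Y_i$ tend to $d_i\F(\Sigma^{(i)})$. By Lemma \ref{lem:replace},
\[
\sum_in_i\F(\Sigma^{(i)})=I(\Sigma_k)+o(1)\le\sum_id_i\F(\Sigma^{(i)})+o(1).
\]
Since the $d_i\le n_i$ are integers, $d_i=n_i$ for large $k$. The same lemma gives $\sum_i\genus(Y_i)\le\genus(\Sigma_k)$. A connected double cover of a closed surface of genus $g$ has genus at least $g-1$, so \eqref{eq:genus} follows. If $n_i=1$, then $Y_i$ is a copy of $\Sigma^{(i)}$ and contributes its full genus.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The sequence is admissible, and a subsequence converges to a varifold $V$ with $\F(V)=I(\Sigma_0)>0$. Theorem \ref{thm:general} with $S=\de N=\emptyset$ gives every assertion except the last.

Suppose that the $\Sigma_k$ are two-sided and that $\Sigma^{(i)}$ is one-sided. By Lemma \ref{lem:replace} the cover $Y_i$ is two-sided, so $n_i$ is even. On the two-sided double cover of $\Sigma^{(i)}$, the first eigenfunction $u>0$ of the second variation is invariant under the deck transformation. So the graph $\Sigma_{tu}$ of $tu$ is embedded for small $t>0$.

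By an isotopy along the fibers, move all $n_i/2$ components of $Y_i$ as close to $\Sigma_{tu}$ as we like, and shrink the other covers as before. Letting $k\to\infty$ in the comparison of Step 3 gives $\F(\Sigma_{tu})\ge2\F(\Sigma^{(i)})$. Thus the first eigenvalue is nonnegative, and the double cover is stable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:disks}]
We have $\F(M_k)\le\F(\de N)+o(1)$ and $E(M_k)\to0$, so the sequence is admissible. If the boundaries converge smoothly to $\Gamma$, then $\F(V)$ is the infimum of $\F$ over the disks spanning $\Gamma$. By Theorem \ref{thm:general}, the component of $V$ containing $\Gamma$ has multiplicity one and genus zero, so it is such a disk. It therefore minimizes $\F$, and there is no other component.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al74} W. K. Allard, \emph{A characterization of the area integrand}, Symposia Mathematica XIV, Academic Press, 1974.

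\bibitem{Al83} W. K. Allard, \emph{An a priori estimate for the oscillation of the normal to a hypersurface whose first and second variation with respect to an elliptic integrand is controlled}, Invent. Math. 73 (1983).

\bibitem{AS} F. J. Almgren and L. Simon, \emph{Existence of embedded solutions of Plateau's problem}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 6 (1979), 447--495.

\bibitem{CvM} U. Clarenz and H. von der Mosel, \emph{On surfaces of prescribed $F$-mean curvature}, Pacific J. Math. 213 (2004).

\bibitem{DD} G. De Philippis and A. De Rosa, \emph{The anisotropic min-max theory: existence of anisotropic minimal and CMC surfaces}, Comm. Pure Appl. Math. 77 (2024).

\bibitem{DDH} G. De Philippis, A. De Rosa and J. Hirsch, \emph{The area blow up set for bounded mean curvature submanifolds with respect to elliptic surface energy functionals}, Discrete Contin. Dyn. Syst. 39 (2019).

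\bibitem{DH} A. De Rosa and A. Halavati, \emph{The anisotropic Weyl law and Grassmannian equidistribution}, arXiv:2610.18599.

\bibitem{DHW} A. De Rosa, A. Halavati and L. Wang, \emph{Min-max construction of anisotropic minimal surfaces with genus bound}, arXiv:2606.30098.

\bibitem{Ha} W. Haken, \emph{Theorie der Normalfl\"achen}, Acta Math. 105 (1961).

\bibitem{HW} P. Hartman and A. Wintner, \emph{On the local behavior of solutions of non-parabolic partial differential equations}, Amer. J. Math. 75 (1953), 449--476.

\bibitem{HS} J. Hass and P. Scott, \emph{The existence of least area surfaces in $3$-manifolds}, Trans. Amer. Math. Soc. 310 (1988), 87--114.

\bibitem{Ma} R. Ma\~n\'e, \emph{Generic properties and problems of minimizing measures of Lagrangian systems}, Nonlinearity 9 (1996).

\bibitem{MNS} F. C. Marques, A. Neves and A. Song, \emph{Equidistribution of minimal hypersurfaces for generic metrics}, Invent. Math. 216 (2019).

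\bibitem{MSY} W. H. Meeks III, L. Simon and S.-T. Yau, \emph{Embedded minimal surfaces, exotic spheres, and manifolds with positive Ricci curvature}, Ann. of Math. (2) 116 (1982), 621--659.

\bibitem{MY} W. H. Meeks III and S.-T. Yau, \emph{The classical Plateau problem and the topology of three-dimensional manifolds}, Topology 21 (1982).

\bibitem{W} B. White, \emph{Existence of smooth embedded surfaces of prescribed genus that minimize parametric even elliptic functionals on $3$-manifolds}, J. Differential Geom. 33 (1991), 413--443.

\end{thebibliography}

\end{document}
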